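\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{tm}{Theorem}
\newtheorem{cor}[tm]{Corollary}
\newtheorem{rem}[tm]{Remark}
\newtheorem{ex}[tm]{Example}

\let\e\varepsilon
\let\o\omega
\let\le\leqslant
\let\ge\geqslant
\def\lpo{L^p(G,\o)}
\def\bSigma{\mathbf{\Sigma}}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}

\title[A short proof of the density criterion for translates]{A short proof of the density criterion for translates in weighted $L^p$ spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{47A16; 37C85; 43A15}
\keywords{locally compact groups; weighted spaces; universality; Baire category}

\begin{abstract}
Let $S$ be a subset of a locally compact group $G$. Abakumov and Kuznetsova (2017) described the weights $\o$ for which some function in $\lpo$, $1\le p<\infty$, has a dense set of $S$-translates. We give a short proof of their theorem in its full generality. Necessity follows from Chebyshev's inequality applied to the level sets of the function, and sufficiency from Baire's theorem applied in a suitable subspace. The proof also shows that the double series in the criterion can be replaced by limit conditions on its terms.
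\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a locally compact group, $e$ its identity and $\mu$ a left Haar measure, and let $1\le p<\infty$. By a weight we mean a measurable function $\o:G\to(0,\infty)$ such that $\o^p$ is integrable on compact sets. The space $\lpo$ consists of the complex functions $f$ with $f\o\in L^p(G)$. Suppose that the translations
$$
(T_sf)(t)=f(s^{-1}t),\qquad t\in G,
$$
are bounded on this space for all $s$ in a set $S\subset G$. A vector $x\in\lpo$ is {\it $S$-dense} if $\{T_sx:s\in S\}$ is dense in $\lpo$. For which weights does such a vector exist?

This question belongs to the theory of universal families, surveyed by K.-G.~Grosse-Erdmann \cite{Grosse}. It was answered by H.~Salas \cite{Salas} for $G=\mathbb Z$, $S=\mathbb Z_+$, and by W.~Desch, W.~Schappacher and G.~Webb \cite{DSW} for $G=\mathbb R$, $S=\mathbb R_+$. Powers of one weighted translation on a general group were treated by C.-C.~Chen and C.-H.~Chu \cite{CC,Chen}. For an arbitrary set $S$, the answer was found by E.~Abakumov and Yu.~Kuznetsova \cite[Theorem 5]{AK}. Their criterion is stated in full in Theorem \ref{main} below; on a discrete group it reads as follows.

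\smallskip
{\bf Corollary \ref{discrete}.} {\it On a countably infinite discrete group, an $S$-dense vector exists exactly when each increasing sequence $(F_n)_{n\ge1}$ of finite sets admits elements $s_n\in S$ for which the sets $s_n^{-1}F_n$ are pairwise disjoint and
$$
\sum_{n,k\ge0:\,n\ne k}\ \sum_{t\in F_k}\o(s_ns_k^{-1}t)^p<\infty\qquad(s_0=e,\ F_0=\emptyset).
$$}

The proof of necessity in \cite{AK} rests on a lemma, obtained by a counting argument, which allows one to choose the approximating translations outside any compact set. The elements $s_n$ are then selected inductively, after a truncation of the weight. For sufficiency, the vector is built as a series, using a dense sequence with repetitions and a passage to a subsequence. A.~Abbar and Yu.~Kuznetsova \cite{AbK} extended the criterion to scalar multiples of translates, which we do not consider; their proof relies on a longer version of the same lemma.

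The proof in the present paper needs no such lemma, no induction and no subsequences. For necessity, we choose the $s_n$ independently of one another, so that $T_{s_n}x$ is close to $2n$ on a neighbourhood of $F_n$ and close to $0$ elsewhere. The level sets $\{|x-2n|<1\}$ are disjoint, and this gives both the convergence of the series and the disjointness of the sets $s_n^{-1}F_n$. For sufficiency, we use Baire's theorem. It cannot be applied in the whole space, where the $S$-dense vectors may form a nowhere dense set (Example \ref{example}), but it applies in a subspace which is read off from the criterion.

Two of the ingredients are borrowed. The fact that different heights produce disjoint sets is used for counting in the proof of \cite[Lemma 1]{AK}. The category argument is the usual proof of the universality criterion, which goes back to C.~Kitai \cite{Kitai} and to R.~Gethner and J.~Shapiro \cite{GS}; see \cite{Grosse} for maps between two different spaces. We write it out in full.

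The entire proof is in Section \ref{sec-criterion}. In Section \ref{sec-simpl} we recover by the same method the commutative criterion of \cite{AK}.

\section{Notations and assumptions}

As in \cite{AK}, $\bSigma$ is the class of locally compact groups which are second countable and not compact, and $\o$ is called {\it $S$-admissible} when every $T_s$, $s\in S$, is bounded on $\lpo$. For $s\notin S$ we regard $T_s$ only as an operation on measurable functions. For a measurable set $E$, we write $I_E$ for its indicator function, $|E|=\mu(E)$, and
$$
\nu(E)=\int_E\o^p\,d\mu .
$$
The last quantity is denoted by $\|\o\|_{p,E}^p$ in \cite{AK}. Thus $X=\lpo$ is the space $L^p(\nu)$; its norm is written $\|\cdot\|$.

We use the following standard facts for $G\in\bSigma$. The space $X$ is separable, and the subspace $X_0$ of bounded compactly supported functions is dense in it. The measure $\mu$ is inner regular. The group has an {\it exhaustion}, that is, an increasing sequence of compact sets whose interiors cover $G$. Finally, on a compact set $H$ the measures $\mu$ and $\nu$ are finite and have the same null sets, so that
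\begin{equation}\label{ac}
|E_n|\to0\iff\nu(E_n)\to0\qquad\text{for measurable sets }E_n\subset H.
\end{equation}

\section{Density criterion}\label{sec-criterion}

The equivalence of (i) and (ii) below is \cite[Theorem 5]{AK}. Condition (iii) records the part of (ii) that is needed to produce an $S$-dense vector.

\begin{tm}\label{main}
For $G\in\bSigma$, $S\subset G$ and an $S$-admissible weight $\o$, the following are equivalent.
\begin{enumerate}
\item[(i)] The space $\lpo$ contains an $S$-dense vector.
\item[(ii)] Given any increasing sequence $(F_n)_{n\ge1}$ of compact sets and any numbers $\delta_n>0$, one can find $s_n\in S$ and compact sets $K_n\subset F_n$ such that $|F_n\setminus K_n|<\delta_n$, the sets $s_n^{-1}F_n$ are pairwise disjoint, and
\begin{equation}\label{series}
\sum_{n,k\ge0:\,n\ne k}\nu(s_ns_k^{-1}K_k)<\infty\qquad(s_0=e,\ K_0=\emptyset).
\end{equation}
\item[(iii)] There are $s_n\in S$ and compact sets $K_n\subset G$, $n\ge1$, such that for each compact set $F$ and each $k\ge1$,
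$$
|F\setminus K_n|\to0,\qquad \nu(s_n^{-1}K_n)\to0,\qquad \nu(s_ns_k^{-1}K_k)\to0\qquad(n\to\infty).
$$
\end{enumerate}
\end{tm}

\begin{proof}
(i)$\Rightarrow$(ii). Let $x$ be $S$-dense, and consider the pairwise disjoint sets
$$
A_k=\{t\in G:|x(t)-2k|<1\},\qquad k\ge1.
$$
Fix a compact neighbourhood $V$ of $e$ and put $H_n=F_nV$. By \eqref{ac}, there is $\e_n\in(0,2^{-n})$ such that $E\subset H_n$ and $\nu(E)<\e_n$ imply $|E|<\min(\delta_n,|V|/2)$. Choose $s_n\in S$ so that
$$
u_n=T_{s_n}x-2nI_{H_n}\quad\text{satisfies}\quad\|u_n\|^p<\e_n .
$$
We have $|T_{s_n}x-2k|<1$ precisely on $s_nA_k$. Hence $|u_n|\ge1$ on $H_n\setminus s_nA_n$. Also $|u_n|\ge1$ on $s_nA_k$ for $k\ne n$, because $2k$ is at distance at least $2$ from both $0$ and $2n$. Since $\nu\{|u_n|\ge1\}<\e_n$ by Chebyshev's inequality, we obtain
\begin{equation}\label{key}
|H_n\setminus s_nA_n|<\min(\delta_n,|V|/2),\qquad\sum_{k\ge1:\,k\ne n}\nu(s_nA_k)<\e_n .
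\end{equation}

As $F_n\subset H_n$, the first estimate and inner regularity give a compact set $K_n\subset F_n\cap s_nA_n$ with $|F_n\setminus K_n|<\delta_n$. Then $s_k^{-1}K_k\subset A_k$, and $|x|>1$ on $A_k$, so the series \eqref{series} is at most
$$
\sum_{k\ge1}\nu(A_k)+\sum_{n\ge1}\ \sum_{k\ge1:\,k\ne n}\nu(s_nA_k)\le\|x\|^p+\sum_{n\ge1}\e_n<\infty .
$$

Finally, let $t\in s_n^{-1}F_n$. Then $s_ntV\subset H_n$, and \eqref{key} gives
$$
|tV\setminus A_n|=|s_ntV\setminus s_nA_n|<|V|/2 .
$$
So $A_n$ fills more than half of $tV$. The sets $A_n$ being disjoint, this is possible for at most one $n$. Thus the sets $s_n^{-1}F_n$ are pairwise disjoint.

\smallskip
(ii)$\Rightarrow$(iii). Take for $(F_n)$ an exhaustion of $G$, and $\delta_n=1/n$. A compact set $F$ lies in $F_n$ for large $n$, which gives the first limit. The other two hold because the terms of \eqref{series} tend to zero.

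\smallskip
(iii)$\Rightarrow$(i). Let $Y_0\subset X_0$ be the space of bounded measurable functions that vanish outside a finite union of sets $s_k^{-1}K_k$, and let $Y$ be its closure in $X$. For $g\in Y_0$ and $f\in X_0$, put
$$
g_n=g+T_{s_n^{-1}}(fI_{K_n})\in Y_0,\qquad\text{so that}\qquad T_{s_n}g_n=T_{s_n}g+fI_{K_n}.
$$
Suppose that $|f|,|g|\le M$, that $f$ vanishes outside a compact set $F$, and that $g$ vanishes outside $\bigcup_{k\le m}s_k^{-1}K_k$. Then
\begin{gather*}
\|g_n-g\|^p\le M^p\,\nu(s_n^{-1}K_n),\qquad
\|T_{s_n}g\|^p\le M^p\sum_{k\le m}\nu(s_ns_k^{-1}K_k),\\
\|f-fI_{K_n}\|^p\le M^p\,\nu(F\setminus K_n).
\end{gather*}
All three bounds tend to zero, by (iii) and \eqref{ac}. Therefore
\begin{equation}\label{transit}
g_n\to g\qquad\text{and}\qquad T_{s_n}g_n\to f .
\end{equation}

For a non-empty open set $W\subset X$, the set
$$
O_W=\{y\in Y:\ T_sy\in W\text{ for some }s\in S\}
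$$
is open in $Y$, by admissibility. Taking $f\in W\cap X_0$ in \eqref{transit}, we see that its closure contains $Y_0$, so it is dense in $Y$. Let $W$ run through a countable base of $X$. By Baire's theorem the sets $O_W$ have a common point, and this point is an $S$-dense vector.
\end{proof}

For the counting measure, $\delta_n\le1$ forces $K_n=F_n$. This gives the statement quoted in the introduction.

\begin{cor}\label{discrete}
Let $G$ be discrete and countably infinite, and let $\o$ be $S$-admissible. An $S$-dense vector exists exactly when each increasing sequence $(F_n)_{n\ge1}$ of finite sets admits elements $s_n\in S$ for which the sets $s_n^{-1}F_n$ are pairwise disjoint and \eqref{series} holds with $K_n=F_n$.
\end{cor}

\begin{rem}\rm
In the introduction of \cite{AK}, this corollary appears with the $p$-th roots of the terms of \eqref{series}. That formally stronger condition is equivalent to the one above. Indeed, choose $0=l_0<l_1<\cdots$ so that, for $j\ge1$, all terms with $\max(n,k)\ge l_j$ are at most $2^{-jp}$, and replace $s_j$ by $s_{l_j}$. Since $F_j\subset F_{l_j}$, disjointness is preserved, and the root of the new term with indices $i\ne j$ is at most $2^{-\max(i,j)}$.
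\end{rem}

\section{Simplifications of conditions}\label{sec-simpl}

The same method gives the sufficient condition of \cite[Theorem 8]{AK} and the commutative criterion of \cite[Theorem 10]{AK}.

\begin{tm}\label{abelian}
Let $G\in\bSigma$, $S\subset G$, and let $\o$ be $S$-admissible. Assume that to each compact set $F$ and each $\delta>0$ there correspond $s\in S$ and a compact set $E\subset F$ with
\begin{equation}\label{salas}
|F\setminus E|<\delta,\qquad\esssup_{sE\,\cup\,s^{-1}E}\o<\delta .
\end{equation}
Then the $S$-dense vectors are dense in $\lpo$. If the elements of $S$ commute, the assumption is also necessary for the existence of an $S$-dense vector.
\end{tm}

\begin{proof}
Take an exhaustion $(F_n)$ and positive numbers $\delta_n\to0$ with $\delta_n^p|F_n|\to0$. Let $s_n$ and $K_n\subset F_n$ satisfy \eqref{salas} for $F_n$ and $\delta_n$. Then $|F\setminus K_n|\to0$ for every compact $F$, and $\nu(s_nK_n\cup s_n^{-1}K_n)\le2\delta_n^p|F_n|\to0$. Hence for all $f,g\in X_0$ the functions $g_n=gI_{K_n}+T_{s_n^{-1}}(fI_{K_n})$ satisfy \eqref{transit}, and the category argument above applies with $Y_0=X_0$, $Y=X$.

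Conversely, suppose that the elements of $S$ commute, and let $s_n$, $K_n$ be as in (iii). Given $F$ and $\delta$, fix $k$ with $|F\setminus K_k|<\delta$. Since $s_n=s_ks_ns_k^{-1}$,
$$
\nu(s_nK_k)\le\|T_{s_k}\|^p\,\nu(s_ns_k^{-1}K_k)\to0 .
$$
Let $E_n$ be the set of $t\in F\cap K_k\cap K_n$ at which both $\o(s_nt)$ and $\o(s_n^{-1}t)$ are at most $\delta/2$. By Chebyshev's inequality,
$$
|F\setminus E_n|\le|F\setminus K_k|+|F\setminus K_n|+(2/\delta)^p\big(\nu(s_nK_k)+\nu(s_n^{-1}K_n)\big),
$$
which is less than $\delta$ for large $n$. For such an $n$, \eqref{salas} holds with $s=s_n$ and a suitable compact set $E\subset E_n$.
\end{proof}

\section{A counter-example}

In general, the subspace $Y$ in the proof of Theorem \ref{main} cannot be replaced by $X$. Following \cite[Section 5]{AK}, we look for an example on the free group $\mathbb F_2$ with generators $a,b$.

\begin{ex}\label{example}
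There are a set $S\subset\mathbb F_2$ and an $\mathbb F_2$-admissible weight for which $S$-dense vectors exist, but all of them lie in the hyperplane $x(e)=0$.
\end{ex}

Denote the word length by $\ell$, and put
$$
s_n=a^nb^n,\qquad S=\{s_n:n\ge1\},\qquad d(t)=\min_{j\ge1}\ell(ts_j^{-1}),\qquad\o=4^{-d}.
$$
Since $d(gt)\ge d(t)-\ell(g)$, we have $\o(gt)\le4^{\ell(g)}\o(t)$, so all translations are bounded. Let us check (iii) for the sets $K_n=\{t:\ell(t)<n\}$, which exhaust the group and have fewer than $3^n$ elements.

If $t\in K_n$, the sum of the exponents in $s_n^{-1}ts_j^{-1}$ is less than $-n$ for every $j$. Hence $d(s_n^{-1}t)\ge n$, and $\nu(s_n^{-1}K_n)\le3^n4^{-n}\to0$.

If $t\in K_k$ and $n>k$, write $s_ns_k^{-1}ts_j^{-1}=a^nb^{n-k}a^{-k}w$, where $w=tb^{-j}a^{-j}$. The reduced form of $w$ has fewer than $k$ letters $a$ with positive exponent, so that of $a^{-k}w$ begins with $a^{-1}$. The initial segment $a^nb^{n-k}$ is therefore not cancelled. Hence $d(s_ns_k^{-1}t)\ge n$, and $\nu(s_ns_k^{-1}K_k)\le3^k4^{-n}\to0$.

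By Theorem \ref{main}, $S$-dense vectors exist. On the other hand, $\o=1$ on $S$, so $\|T_sx\|\ge|(T_sx)(s)|=|x(e)|$ for all $s\in S$ and $x\in X$. The orbit of $x$ can thus approach $0$ only if $x(e)=0$.

\begin{thebibliography}{99}
\bibitem{AK}
Abakumov, E.; Kuznetsova, Yu. Density of translates in weighted $L^p$ spaces on locally compact groups. {\it Monatsh. Math.} {\bf 183} (2017), 397--413. Statements are numbered as in arXiv:1703.06775.
\bibitem{AbK}
Abbar, A.; Kuznetsova, Yu. $\Gamma$-supercyclicity of families of translates in weighted $L^p$-spaces on locally compact groups. arXiv:2005.11230 (2020).
\bibitem{Chen}
Chen, C.-C. Hypercyclic weighted translations generated by non-torsion elements. {\it Arch. Math. (Basel)} {\bf 101} (2013), 135--141.
\bibitem{CC}
Chen, C.-C.; Chu, C.-H. Hypercyclic weighted translations on groups. {\it Proc. Amer. Math. Soc.} {\bf 139} (2011), 2839--2846.
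\bibitem{DSW}
Desch, W.; Schappacher, W.; Webb, G.~F. Hypercyclic and chaotic semigroups of linear operators. {\it Ergodic Theory Dynam. Systems} {\bf 17} (1997), 793--819.
\bibitem{GS}
Gethner, R.~M.; Shapiro, J.~H. Universal vectors for operators on spaces of holomorphic functions. {\it Proc. Amer. Math. Soc.} {\bf 100} (1987), 281--288.
\bibitem{Grosse}
Grosse-Erdmann, K.-G. Universal families and hypercyclic operators. {\it Bull. Amer. Math. Soc. (N.S.)} {\bf 36} (1999), 345--381.
\bibitem{Kitai}
Kitai, C. {\it Invariant closed sets for linear operators.} Ph.D. thesis, University of Toronto, 1982.
\bibitem{Salas}
Salas, H. Hypercyclic weighted shifts. {\it Trans. Amer. Math. Soc.} {\bf 347} (1995), 993--1004.
\end{thebibliography}

\end{document}
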